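\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Limiting Laws of the Length of the LCS]{On the Limiting Laws of the Length of the Longest Common Subsequences in Random Words with a Dominant Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60K35; 60C05; 60F05}
\keywords{Longest common subsequence, central moments, limiting law, Chv\'atal--Sankoff constant, last passage percolation, Tracy--Widom distribution.}

\begin{abstract}
Consider two independent random words of size $n$ in which one letter has probability bounded away from zero and every other letter has a small probability. We find all the limiting laws of the length of their longest common subsequences, and the exact asymptotics of all its central moments, uniformly in the size of the alphabet and in how the small probabilities compare with $n$. The limits form a one-parameter family running from the minimum of two Gaussian variables to a Gaussian variable, and only the last member is normal. For binary words whose rare letter has probability $p$, the transition takes place when $n$ is of order $p^{-3}$. It is governed by the shape function of a Poisson last passage model, which also gives the second term of the Chv\'atal--Sankoff constant. In a smaller range of $p$, the fluctuations left once the letter counts are fixed are Tracy--Widom.
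\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $X=(X_i)_{i\ge1}$ and $Y=(Y_i)_{i\ge1}$ be independent iid sequences of letters from $\{\alpha_1,\dots,\alpha_m\}$, $m\ge2$, where $\alpha_k$ has probability $p_k$ and $p_1\ge p_2\ge\dots\ge p_m>0$. Write $LC_n$ for the length of the longest common subsequences of $X_1\cdots X_n$ and $Y_1\cdots Y_n$, and $\mathbb{M}_r(LC_n):=\E|LC_n-\E LC_n|^r$. We call $\alpha_2,\dots,\alpha_m$ the \emph{rare} letters.

Chv\'atal and Sankoff \cite{CS} showed that $\E LC_n/n$ converges to a constant $\gamma$ depending on the distribution. Alexander \cite{A} proved that $0\le\gamma n-\E LC_n\le C\sqrt{n\log n}$, and Steele \cite{St} that $\Var LC_n\le n$. Waterman \cite{W} conjectured that the variance is of linear order. Lember and Matzinger \cite{LM} confirmed this for very biased binary words. Houdr\'e and Ma \cite{HMa} proved that $\mathbb{M}_r(LC_n)$ is of order $n^{r/2}$ when $p_2$ is below a very small threshold depending on $m$, and they conjectured that the limiting law has a normal component. For a fixed distribution with linear variance, Houdr\'e and I\c{s}lak \cite{HI} give a central limit theorem.

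These variance bounds and limit theorems fix the distribution and let $n$ grow. They do not identify the constants in the moments, and they do not say how long the words must be before the normal law appears, or what the law is until then. We answer these questions for all distributions with one dominant letter. The uniform distribution is not among them, and nothing is proved here about it.

Three parameters will be used. With $q:=1-p_1$, let
\begin{equation}\label{par}
\lambda:=\sum_{k\ge2}\frac{p_k^2}{p_1^2},\qquad \sigma:=\sqrt{np_1q},\qquad \tau:=np_1\lambda .
\end{equation}
Thus $\sigma$ is the standard deviation of the number of letters $\alpha_1$ in a word. It also bounds the fluctuations of $LC_n$. Indeed, revealing the $2n$ letters one at a time gives a martingale whose differences are bounded by $1$ and have conditional variances at most $q$. Freedman's inequality \cite{F} yields $\PP(|LC_n-\E LC_n|\ge u)\le2\exp(-u^2/(4nq+2u))$, so that
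\begin{equation}\label{upper}
\mathbb{M}_r(LC_n)\le C_r(1+\sigma^2/p_1)^{r/2},\qquad r\ge1 .
\end{equation}

The limits are described through a last passage model with no parameter. Let $\Pi$ be a Poisson process on $\mathbb{R}\times\Z$ with unit intensity on each line $\mathbb{R}\times\{x\}$. A path earns $1$ for each point that it visits and pays $1/2$ for each unit change of line. That is, for $t\ge0$ and $x\in\Z$,
\begin{equation}\label{W}
W(t,x):=\max\Big(k-\frac12\sum_{l=0}^k|x_{l+1}-x_l|\Big),\qquad x_0=0,\quad x_{k+1}=x,
\end{equation}
the maximum being over $k\ge0$ and points $(t_l,x_l)\in\Pi$ with $0<t_1<\dots<t_k\le t$. The shape function
$$\psi(v):=\lim_{t\to\infty}\frac{\E W(t,\lfloor vt\rfloor)}{t}$$
is even, concave and $1/2$-Lipschitz, and $c:=\psi(0)\in[1,8)$; see Section~\ref{s2}. Set
$$\Psi_0(z):=-\frac{|z|}2,\qquad \Psi_\beta(z):=\beta\big(\psi(z/\beta)-c\big)\quad(0<\beta<\infty),\qquad \Psi_\infty(z):=0,$$
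and, with $Z_1,Z_2$ independent standard normal variables,
$$\xi_\beta:=\frac{Z_1}{\sqrt2}+\Psi_\beta(\sqrt2\,Z_2),\qquad \mu_r(\beta):=\E|\xi_\beta-\E\xi_\beta|^r .$$
Note that $\xi_0$ has the law of $\min(Z_1,Z_2)$. Here is the main result.

\begin{theorem}\label{main}
Take any sequence of lengths $n$ and of distributions, on alphabets of arbitrary sizes, along which
$$\liminf p_1>0,\qquad p_2\to0,\qquad \sigma\to\infty,\qquad \tau/\sigma\to\beta\in[0,\infty].$$
Then, for every $1\le r<\infty$,
$$\frac{LC_n-\E LC_n}{\sigma}\Longrightarrow\xi_\beta-\E\xi_\beta,\qquad \frac{\mathbb{M}_r(LC_n)}{\sigma^r}\longrightarrow\mu_r(\beta).$$
If $\beta<\infty$, then also $(LC_n-\gamma n)/\sigma\Longrightarrow\xi_\beta$. The limiting law is normal if and only if $\beta=\infty$.
\end{theorem}

Since $\tau/\sigma$ always converges in $[0,\infty]$ along a subsequence, there are no other limits under the first three assumptions. Each limit has the normal component $Z_1/\sqrt2$. The variance $\mu_2(\beta)$ is nonincreasing, from $1-1/\pi$ at $\beta=0$ to $1/2$ at $\beta=\infty$. For binary words with $p_2=p$, one has $\tau/\sigma\sim\sqrt{np^3}$, so the law is asymptotically normal exactly when $np^3\to\infty$. Limits built from minima of Gaussian variables were known in other problems: for common and increasing subsequences \cite{BH}, and for a random word compared with a periodic one \cite{BC}.

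No relation between $n$ and $p_2$ is assumed in Theorem~\ref{main}, so it also applies to fixed distributions.

\begin{corollary}\label{cor}
For all $\varpi,\delta>0$ and $r\ge1$ there is $\varepsilon>0$, not depending on $m$, with the following property. If $p_1\ge\varpi$, $p_2\le\varepsilon$ and $\sigma\ge1/\varepsilon$, then
$$\big|\sigma^{-r}\mathbb{M}_r(LC_n)-\mu_r(\tau/\sigma)\big|\le\delta .$$
In particular, for $r=2$ and any such fixed distribution, all the limit points of $\Var LC_n/(np_1q)$ lie within $\delta$ of $1/2$.
\end{corollary}

Unlike the threshold of \cite{HMa}, our $\varepsilon$ is not explicit. On the other hand, it does not depend on the alphabet, and $p_1$ need not be close to $1$.

The same model gives the second term of $\gamma$. The next result is a counterpart, for biased words, of the theorem of Kiwi, Loebl and Matou\v{s}ek \cite{KLM} that $\gamma\sim2/\sqrt m$ for uniform letters. A lower bound $p_1+(1-o(1))p_2^2$ is contained in \cite[Lemma 3.1]{HMa}.

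\begin{theorem}\label{const}
As $p_2\to0$ with $\liminf p_1>0$, and uniformly in $m$,
$$\gamma=p_1+\frac{c+o(1)}{p_1}\sum_{k\ge2}p_k^2 .$$
\end{theorem}

Let $M$ and $M'$ be the numbers of letters $\alpha_1$ in the two words. All the randomness in Theorem~\ref{main} comes from these two counts. In part of the regime $\beta=0$, we can also identify the fluctuations that remain once they are fixed.

\begin{theorem}\label{tw}
Let $m=2$ and $p_2=p$, with $n^{3/5}p\to\infty$ and $n^{5/9}p\to0$. Then
$$\frac{LC_n-\min(M,M')-2\sqrt{\tau|M-M'|}}{(\tau|M-M'|)^{1/6}}$$
converges in law to the GUE Tracy--Widom distribution.
\end{theorem}

The paper is organized as follows. Section~\ref{s2} derives Theorem~\ref{main}, Corollary~\ref{cor} and Theorem~\ref{const} from two key results. The first, Theorem~\ref{shape}, is proved in Section~\ref{s3}, where Theorem~\ref{tw} is also obtained. The second, Theorem~\ref{corner}, is proved in Section~\ref{s4}.

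\section{Proof of Theorem~\ref{main}}\label{s2}

As in \cite{LM} and \cite{HMa}, we describe an alignment by its pairs of rare letters. Write
$$X=G_1\alpha_1G_2\alpha_1\cdots,\qquad Y=H_1\alpha_1H_2\alpha_1\cdots .$$
The \emph{gaps} $G_i,H_j$ are iid words of rare letters. They have length $l\ge0$ with probability $p_1q^l$, and their letters are iid with probabilities $p_k/q$. A gap followed by $\alpha_1$ is a \emph{block}. Let $L(a,b)$ be the length of the longest common subsequences of the first $a$ blocks of $X$ and the first $b$ blocks of $Y$.

A \emph{chain} is a sequence of $k\ge0$ pairs of equal rare letters, one from each word, whose positions increase in both words. If the $l$-th pair lies in $G_{i_l}$ and $H_{j_l}$, its \emph{offset} is $x_l:=i_l-j_l$. Between two consecutive pairs one can align
$$\min(i_{l+1}-i_l,\,j_{l+1}-j_l)=\tfrac12(i_{l+1}-i_l+j_{l+1}-j_l)-\tfrac12|x_{l+1}-x_l|$$
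letters $\alpha_1$, and similarly at the two ends. Hence, with $x_0=0$ and $x_{k+1}=a-b$,
\begin{equation}\label{h}
L(a,b)=\frac{a+b}2+h(a,b),\qquad h(a,b):=\max_{\text{chains}}\Big(k-\frac12\sum_{l=0}^k|x_{l+1}-x_l|\Big).
\end{equation}
Let $\eta(a,b):=\E h(a,b)$. The two key results are the following.

\begin{theorem}\label{shape}
Take any sequence of distributions and of pairs $(a,b)$ with $\liminf p_1>0$, $\lambda\to0$, $a\lambda\to\infty$ and $(a-b)/(a\lambda)\to v\in\mathbb{R}$. Then $\eta(a,b)/(a\lambda)\to\psi(v)$.
\end{theorem}

\begin{theorem}\label{corner}
The function $\psi$ is differentiable at $0$, so that $\psi'(0)=0$.
\end{theorem}

\subsection{Counting chains}

For a chain, let $V:=\sum_{l=0}^{k-1}|x_{l+1}-x_l|$, which omits the last term of the sum in \eqref{h}. For $\theta>0$, let $A(\theta):=\sum_{x\in\Z}e^{-\theta|x|/2}=\coth(\theta/4)$.

\begin{lemma}\label{count}
If $z>0$ and $\lambda zA(\theta)\le1/2$, then, summing over all chains between the first $a$ blocks of $X$ and the whole of $Y$,
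\begin{equation}\label{first}
\E\sum_{\text{chains}}z^ke^{-\theta V/2}\le\exp\big(2a\lambda zA(\theta)\big).
\end{equation}
Conditionally on the first $a$ blocks of $X$ and the first $b$ blocks of $Y$ containing $\ell$ and $\ell'$ rare letters, the same bound holds for the chains between these blocks, with $\lambda$ replaced by $\lambda':=\lambda p_1^2\ell\ell'/(q^2ab)$.
\end{lemma}

\begin{proof}
Fix $i_1\le\dots\le i_k$ and $j_1\le\dots\le j_k$, and let $k_i$ be the number of $l$ with $i_l=i$. There are $\prod_i\binom{|G_i|}{k_i}$ ways to choose increasing positions of $X$ in these gaps, and this number has mean $(q/p_1)^k$. The same holds in $Y$, and two rare letters agree with probability $\lambda p_1^2/q^2$. So the expected number of chains with these indices is $\lambda^k$. Summing over the offsets and then over $(i_l)$ bounds the left side of \eqref{first} by
$$\sum_{k\ge0}\binom{a+k-1}{k}(\lambda zA(\theta))^k=(1-\lambda zA(\theta))^{-a}\le\exp(2a\lambda zA(\theta)).$$
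Given that their sum is $\ell$, the gap lengths form a uniform composition of $\ell$. The mean of $\prod_i\binom{|G_i|}{k_i}$ is then $\binom{\ell+a-1}{k+a-1}/\binom{\ell+a-1}{a-1}\le(\ell/a)^k$, which gives the second assertion.
\end{proof}

Let $K$ be the largest number of pairs in an optimal chain for $h(a,b)$. Comparison with the empty chain shows that optimal chains satisfy $V\le2K+|a-b|$. Apply \eqref{first} with $z=e$ and use Jensen's inequality. For $0<\theta\le1/2$ and $e\lambda A(\theta)\le1/2$, this gives
\begin{equation}\label{K}
\E K\le\theta|a-b|+4eA(\theta)\,a\lambda ,
\end{equation}
and likewise conditionally, with $\lambda'$ in place of $\lambda$.

Next, let $0\le\rho<1/2$ and $\theta':=\theta(1-2\rho)$. Since $|a-b|\le\sum_{l=0}^k|x_{l+1}-x_l|$, \eqref{first} gives, when $\lambda e^\theta A(\theta')\le1/2$,
\begin{equation}\label{exph}
\sum_{b\ge0}\E e^{\theta(h(a,b)+\rho|a-b|)}\le A(\theta')\exp\big(2a\lambda e^\theta A(\theta')\big).
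\end{equation}
In the Poisson model, the expected number of time-ordered $k$-tuples of points on prescribed lines is $t^k/k!$. The same computation gives
\begin{equation}\label{expW}
\sum_{x\in\Z}\E e^{\theta(W(t,x)+\rho|x|)}\le A(\theta')\exp\big(te^\theta A(\theta')\big).
\end{equation}
The passage times \eqref{W} are superadditive, nondecreasing in $t$ and $1/2$-Lipschitz in $x$. By Kingman's theorem, $W(t,x)/t-\psi(x/t)\to0$ almost surely and in $L^1$, uniformly for $x/t$ bounded, and $\psi$ is even, concave and $1/2$-Lipschitz. Staying on one line gives $c\ge1$, and \eqref{expW} with $\theta=2$, $\rho=0$ gives $c\le e^2\coth(1/2)/2<8$. Since $\rho<1/2$ is arbitrary in \eqref{expW},
\begin{equation}\label{slope}
\psi(v)/|v|\to-1/2\qquad\text{as }|v|\to\infty .
\end{equation}

\subsection{Reduction to the letter counts}

We now work under the hypotheses of Theorem~\ref{main}. Since $\lambda\le p_2q/p_1^2$, we have $\lambda\to0$ and $\tau/\sigma^2=\lambda/q\to0$. Fix $w>0$ and let
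$$\mathcal{W}:=\{(a,b):\ |a-np_1|\le w\sigma,\ |b-np_1|\le w\sigma\}.$$
On $\mathcal{W}$ we have $a\sim b\sim np_1$ and $a\lambda\sim\tau$. Constants may depend on $w$ and on $\liminf p_1$.

\begin{lemma}\label{conc}
Uniformly over $(a,b)\in\mathcal{W}$, and conditionally on $(M+1,M'+1)=(a,b)$, the variable $(LC_n+1-\E L(a,b))/\sigma$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
First consider $L(a,b)$ itself. By \eqref{K}, $\E K\le C(\sigma+\tau)=o(\sigma^2)$. Fix an optimal chain, and let it use $k_i\le|G_i|$ letters of $G_i$. Resampling $G_i$ lowers $L(a,b)$ by at most $k_i$. As $\E|G_1|^3\le Cq$, the Cauchy--Schwarz inequality gives
$$\E\sum_ik_i^2\le(\E K)^{1/2}\big(a\,\E|G_1|^3\big)^{1/2}=o(\sigma^2).$$
The same holds for $Y$. So $\Var L(a,b)=o(\sigma^2)$, by the Efron--Stein inequality applied to the gaps.

Appending $\alpha_1$ to both words increases $LC_n$ by one. The conditional law of $LC_n+1$ is therefore that of $L(a,b)$ given that the numbers of rare letters are $n+1-a$ and $n+1-b$. These numbers are $nq+O(\sigma)$. Without conditioning, the numbers of rare letters have means $nq+O(\sigma)$ and variances $O(\sigma^2)$. Given $\delta>0$, there is thus a constant $w'$ such that, with probability at least $1-\delta$, all four numbers lie in $[\ell_-,\ell_+]$, where $\ell_\pm:=\lfloor nq\pm w'\sigma\rfloor$. Note that $nq\ge\sigma^2$.

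Start from words of $a$ and $b$ blocks conditioned to have $\ell_+$ rare letters each. In each word, delete rare letters one at a time, uniformly at random, until $\ell_-$ are left. At each stage the word has the conditional law given its number of rare letters. This couples the conditioned and the unconditioned variables so that, with probability at least $1-\delta$, both lie between the final value $L^-$ and the initial value $L^+$.

For the initial words $\lambda'\sim\lambda$, so by \eqref{K} an optimal chain has $o(\sigma^2)$ pairs on average. Each pair is destroyed with probability at most $2(\ell_+-\ell_-)/\ell_+=O(1/\sigma)$. Hence $\E(L^+-L^-)=o(\sigma)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{mean}
There are numbers $d_n$, not depending on $w$ and equal to $c\tau$ when $\beta<\infty$, such that uniformly on $\mathcal{W}$,
$$\eta(a,b)=d_n+\sigma\Psi_\beta\Big(\frac{a-b}\sigma\Big)+o(\sigma).$$
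\end{lemma}

\begin{proof}
If $\beta=0$, use $0\le h(a,b)+|a-b|/2\le K$ together with \eqref{K}, where $\theta$ is arbitrarily small and $a\lambda=o(\sigma)$.

If $0<\beta<\infty$, then $\tau\to\infty$ and $(a-b)/\tau$ is bounded. Theorem~\ref{shape}, applied along subsequences, gives $\eta(a,b)=\tau\psi((a-b)/\tau)+o(\tau)$ uniformly on $\mathcal{W}$, which is the claim.

Let $\beta=\infty$. An error $o(\tau)$ is now too large, so we estimate the increments of $\eta$ instead. For any words $u,v,v',v''$, the lengths of longest common subsequences satisfy
$$LC(u;v'vv'')+LC(u;v)\le LC(u;v'v)+LC(u;vv'').$$
Indeed, in the alignment grid of $u$ and $v'vv''$, optimal paths for the two terms on the left must meet, and their ends can be exchanged. Taking $v'$ and $v''$ to be single blocks shows that $\E L(a,b)$, and hence $\eta(a,b)$, is concave in $b$. With $j=\lfloor\delta\tau\rfloor$, it follows that
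$$\frac{\eta(a,b+j)-\eta(a,b)}j\le\eta(a,b+1)-\eta(a,b)\le\frac{\eta(a,b)-\eta(a,b-j)}j .$$
On $\mathcal{W}$ we have $a-b=o(\tau)$. By Theorem~\ref{shape}, the outer terms converge uniformly to $\mp(c-\psi(\delta))/\delta$, and by Theorem~\ref{corner} these limits vanish as $\delta\to0$. So the increments of $\eta$ in $b$, and by symmetry in $a$, are $o(1)$ on $\mathcal{W}$. Take $d_n:=\eta(\lfloor np_1\rfloor,\lfloor np_1\rfloor)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{const}]
For a fixed distribution, the length of the first $a$ blocks, divided by $a$, tends to $1/p_1$ in $L^1$. Hence $\E L(a,a)/a\to\gamma/p_1$, that is, $\gamma=p_1(1+\lim_a\eta(a,a)/a)$. For each distribution, choose $a\ge\lambda^{-2}$ such that $\eta(a,a)/a$ is within $\lambda^2$ of its limit. Theorem~\ref{shape} with $v=0$ then gives $\gamma=p_1(1+(c+o(1))\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
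Since $w$ is arbitrary, \eqref{h} and Lemmas~\ref{conc} and~\ref{mean} show that
$$\frac{LC_n-np_1-d_n}{\sigma}-\frac{M+M'-2np_1}{2\sigma}-\Psi_\beta\Big(\frac{M-M'}\sigma\Big)$$
tends to $0$ in probability. The counts are independent binomial variables whose variance $\sigma^2$ tends to infinity. So $(M+M'-2np_1,M-M')/\sigma\Longrightarrow(\sqrt2Z_1,\sqrt2Z_2)$, and
$$(LC_n-np_1-d_n)/\sigma\Longrightarrow\xi_\beta .$$
By \eqref{upper}, the centered versions of these variables are bounded in every $L^r$. Their means are therefore bounded, and all their moments converge. This proves the first two assertions. When $\beta<\infty$, Theorem~\ref{const} gives $\gamma n=np_1+c\tau+o(\sigma)$, which proves the third.

For $\beta<\infty$, the variable $\Psi_\beta(\sqrt2Z_2)$ is bounded above, and it is not constant by \eqref{slope}. It is thus not normal, and by Cram\'er's decomposition theorem neither is $\xi_\beta$.

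Finally, $|\Psi_\beta(z)|\le|z|/2$, and $\Psi_\beta(z)$ is continuous in $\beta\in[0,\infty]$ by \eqref{slope} and Theorem~\ref{corner}. So $\mu_r$ is continuous on $[0,\infty]$. A sequence of counterexamples to the corollary with $\varepsilon\to0$ would therefore have a subsequence contradicting Theorem~\ref{main}.
\end{proof}

The monotonicity of $\mu_2$ stated in the introduction holds because $\Psi_\beta$ is a nonincreasing function of $|z|$, whose absolute slope $|\psi'(z/\beta)|$ is nonincreasing in $\beta$.

\section{Proof of Theorem~\ref{shape}}\label{s3}

We first pass to the Poisson model on about $T/\lambda$ blocks, with $T$ fixed. We then cut longer words into pieces of that size, with errors that do not depend on the number of pieces. This follows the general plan of \cite{KLM}.

\subsection{Poisson approximation}

Let $N_{ij}$ be the number of pairs of equal letters in $G_i\times H_j$, and let $\lambda\le1$. Put $r_k:=p_k/p_1\le\sqrt\lambda$ for $k\ge2$. The numbers $R^k$ of letters $\alpha_k$ in a gap satisfy $\E R^k=r_k$ and $\E R^kR^l=2r_kr_l+r_k\mathbf{1}_{k=l}$. Therefore $\E N_{ij}=\lambda$ and, for $j\ne j'$,
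$$\E N_{ij}N_{ij'}=2\lambda^2+\sum_{k\ge2}r_k^3\le3\lambda^{3/2},\qquad \E N_{ij}(N_{ij}-1)=4\lambda^2+4\sum_{k\ge2}r_k^3\le8\lambda^{3/2}.$$

We use the following form of the Chen--Stein bound \cite[Theorem 2]{AGG}. Let each indicator $I_u$ of a finite family be independent of all those indexed outside a set $B_u\ni u$. Then the family is within total variation distance
$$4\sum_u\sum_{u'\in B_u}\E I_u\,\E I_{u'}+4\sum_u\sum_{u'\in B_u\setminus\{u\}}\E I_uI_{u'}$$
of independent Poisson variables with the same means. Apply this to the indicators of $N_{ij}\ge1$, two pairs being neighbors when they share $i$ or $j$. For $R\ge1$, the array $(N_{ij}:i\le a,\ |i-j|\le R)$ is then within total variation distance
\begin{equation}\label{tv}
C\,aR^2\lambda^{3/2}
\end{equation}
of an array of independent Poisson variables of mean $\lambda$. Outside an event of this probability, we may thus take $N_{ij}$ to be the number of points of $\Pi$ in $((i-1)\lambda,i\lambda]\times\{i-j\}$.

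\begin{lemma}\label{local}
Fix $T>0$ and $x\in\Z$. If $\lambda\to0$ and $a\lambda\to T$, then $h(a,a-x)\Longrightarrow W(T,x)$, with convergence of the mean and of all exponential moments.
\end{lemma}

\begin{proof}
Fix $R\ge|x|$. With probability tending to one, the points of $\Pi$ in $(0,a\lambda]\times[-R,R]$ have indices $i$ at distance more than $2R$ from each other and from $0$ and $a$. Their order is then the same in the two words. By \eqref{tv}, the maxima \eqref{h} and \eqref{W}, restricted to offsets in $[-R,R]$, agree with probability tending to one.

An optimal chain leaving $[-R,R]$ has $V\ge R$ and $2k-V\ge-|x|$, so that $e^{2k-V/2}\ge e^{R/2-|x|}$. By \eqref{first}, such a chain exists with probability at most $C(T)e^{|x|-R/2}$, and the same is true in the Poisson model. Letting $R\to\infty$ gives the convergence in law. The moments converge by \eqref{exph} and the bound $h\ge-|x|/2$.
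\end{proof}

\subsection{Cutting the words}

Write $t:=a\lambda$.

\emph{Lower bound.} Fix $T$, and let $a_T:=\lfloor T/\lambda\rfloor$ and $x_T:=\lfloor vT\rfloor$. The two words contain $J\sim t/T$ consecutive pairs of pieces made of $a_T$ and $a_T-x_T$ blocks. Align each pair optimally, and align only letters $\alpha_1$ in what is left. This gives
$$\eta(a,b)\ge J\eta(a_T,a_T-x_T)-\tfrac12|a-b-Jx_T| .$$
By Lemma~\ref{local}, $\liminf\eta(a,b)/t\ge(\E W(T,x_T)-1/2)/T$, which tends to $\psi(v)$ as $T\to\infty$.

\emph{Upper bound.} Fix $|\rho|<1/2$ and $\delta,B>0$. Take $T$ large with $D:=\delta T$ an integer, and set $\theta:=B/T$. Let $a_T$ now be a multiple of $D$ with $a_T\lambda\to T$. Since $h(a+1,b+1)\ge h(a,b)$, we may assume that $a=Ja_T$, where $J\sim t/T$.

Split $X$ into $J$ groups of $a_T$ blocks. An optimal alignment gives positions $0=y_0\le\dots\le y_J$ in $Y$, with $y_J$ the end of block $b$, such that the $l$-th group is aligned within $(y_{l-1},y_l]$. Let $b_l$ be the largest multiple of $D$ such that the first $b_l$ blocks of $Y$ end at or before $y_l$, and let
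$$\mathcal{J}:=\bigcup_{l=1}^J\{b_l+1,\dots,b_l+D\}.$$
Discard the aligned pairs that use a block of $Y$ with index in $\mathcal{J}$. At most $JD+\sum_{j\in\mathcal{J}}|H_j|$ pairs are lost, and the $l$-th group is now aligned within blocks $b_{l-1}+1,\dots,b_l$. Since $b_J\le b$,
$$h(a,b)+\rho(a-b)\le\sum_{l=1}^J\big(h_l+\rho(a_T-b_l+b_{l-1})\big)+JD+\sum_{j\in\mathcal{J}}|H_j| ,$$
where $h_l$ is the quantity \eqref{h} for the $l$-th pair of pieces, with the gaps indexed by $\mathcal{J}$ emptied.

For a deterministic choice of $(b_l)$, the variables $h_l$ and $|H_j|$, $j\in\mathcal{J}$, are independent, and $h_l$ is stochastically smaller than $h(a_T,b_l-b_{l-1})$. Also $\E e^{\theta|H_1|}\le e^{C\theta}$ for $T$ large, where $C$ depends only on $\liminf p_1$. Summing over $(b_l)$ gives
$$\E e^{\theta(h(a,b)+\rho(a-b))}\le\big(e^{(C+1)\theta D}S_\lambda\big)^J,\qquad S_\lambda:=\sum_{x\in D\Z,\ x\le a_T}\E e^{\theta(h(a_T,a_T-x)+\rho x)} .$$
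By Lemma~\ref{local}, $S_\lambda\to S:=\sum_{x\in D\Z}\E e^{\theta(W(T,x)+\rho x)}$. Here the tails of the sum are controlled by \eqref{exph}, used with some $\rho_1\in(|\rho|,1/2)$. Jensen's inequality now yields
\begin{equation}\label{ub}
\limsup\frac{\eta(a,b)}t+\rho v\le(C+1)\delta+\frac{\log S}B .
\end{equation}

By \eqref{expW} and Jensen's inequality, $\E e^{\vartheta(W(T,x)+\rho_1|x|)}\le e^{C'\vartheta T}$ for $0\le\vartheta\le1\le T$. Taking $\vartheta=2\theta$ gives uniform integrability of each term of $S$, and taking $\vartheta=\theta$ dominates the sum. Hence
$$S\longrightarrow\sum_{u\in\delta\Z}e^{B(\psi(u)+\rho u)}\qquad\text{as }T\to\infty .$$
Let $T\to\infty$, then $B\to\infty$, then $\delta\to0$ in \eqref{ub}. We obtain
$$\limsup\frac{\eta(a,b)}t\le\sup_u\big(\psi(u)+\rho(u-v)\big).$$
Finally, let $-\rho_0$ be a supergradient of $\psi$ at $v$, and take $\rho=(1-\varepsilon)\rho_0$. The supremum is then at most $(1-\varepsilon)\psi(v)+\varepsilon c$. Letting $\varepsilon\to0$ proves Theorem~\ref{shape}.\qed

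\subsection{Proof of Theorem~\ref{tw}}

Here $\sigma\sim\sqrt{np}$ and $\tau\sim np^2$, and the hypotheses read $\tau\sigma\to\infty$ and $\tau^2\sigma\to0$. By symmetry, and since $w$ is arbitrary, it is enough to argue conditionally on $(M+1,M'+1)=(a,b)\in\mathcal{W}$ with $x:=a-b\ge\sigma/w$.

Let $R:=\lceil5w\sigma\rceil$. By \eqref{K}, $K/\sigma\to0$ in probability, whether or not the numbers of rare letters are conditioned. As $V\le2K+x$, optimal chains have their offsets in $[-R,R]$ with probability tending to one.

In the coupling of Lemma~\ref{conc}, the initial words have on average $O(\tau\sigma)$ pairs of equal rare letters with offset in $[-R,R]$, and each is destroyed with probability $O(1/\sigma)$. Since $\tau\to0$, we may replace $LC_n+1$ by the unconditioned $L(a,b)$. The bound \eqref{tv} is $O(\tau^2)$, so we may also replace these pairs by the points of $\Pi$.

With probability tending to one, the following hold for the points with offset in $[-R,R]$. In each case the expected number of exceptions is given in parentheses.
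\begin{itemize}
\item No two are on the same line ($O(\tau^2\sigma)$), and none is on the line $x$ ($O(\tau)$).
\item No two have indices $i$ within $2R$ of each other ($O(\tau^2\sigma^3/n)$).
\item None has its index within $2R$ of $0$ or of $a$ ($O(\sigma^2\lambda)$).
\end{itemize}

By \eqref{h}, $L(a,b)-b$ is the maximum over chains of $k$ minus the number of downward unit steps made by $0,x_1,\dots,x_k,x$. A point with offset $y>x$ forces a step from $y$ to $y-1$. A point with offset $y<x$ that lies below an earlier term of the sequence forces a step from $y+1$ to $y$. All these steps are distinct, and the other points have increasing offsets in $[0,x]$. So $L(a,b)-b$, which stands for $LC_n-M'$, is the length of the longest increasing sequence of points of $\Pi$ in $(0,a\lambda]\times[0,x]$.

Add to each offset an independent uniform variable on $[0,1]$. This preserves the order of the points and gives a planar Poisson process in a rectangle of area $N=a\lambda(x+1)$. By the theorem of Baik, Deift and Johansson \cite{BDJ}, its longest increasing sequence, centered by $2\sqrt N$ and divided by $N^{1/6}$, converges in law to the GUE Tracy--Widom distribution as $N\to\infty$. Since $N\sim\tau x\to\infty$ and $\sqrt N-\sqrt{\tau x}\to0$, the theorem follows.\qed

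\section{Proof of Theorem~\ref{corner}}\label{s4}

The plan of this section comes from the manuscript \cite{OAI} on first passage percolation with Gamma weights, which was adapted to the corner growth model in \cite{JRS}. It consists of showing that profitable crossings of a strip are rare, introducing a characteristic length, and counting itineraries. Those results do not cover our model, so a full proof is given. Independence in time allows us to use stopping times where \cite{OAI} uses percolation and nested grids.

Assume, for a contradiction, that $\kappa:=-\psi'(0+)>0$. Then $\kappa\le1/2$, and
\begin{equation}\label{omega}
\omega(v):=c-\kappa v-\psi(v),\qquad v\ge0,
\end{equation}
is nonnegative, nondecreasing, and $o(v)$ as $v\to0$.

A \emph{path} moves forward in time along the lines and makes finitely many unit jumps, possibly several at one instant. Its weight is the number of points of $\Pi$ that it visits, minus half its number of jumps. Its \emph{excess} $\mathsf{e}$ is its weight minus $c$ times its duration, and $\Delta$ is its final line minus its initial line. When a path is cut into parts, each point is assigned to one part, so both quantities are additive. Below, $s$ is a positive integer.

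\subsection{Profitable crossings are rare}

\begin{lemma}\label{rare}
Fix an integer $R\ge1$ and $\varepsilon>0$. Let $E(s,t)$ be the event that some path from time $0$ to time $t$ stays in $[-Rs,Rs]$ and has $\mathsf{e}+\kappa|\Delta|\ge\varepsilon s$. Then $\sup_t\PP(E(s,t))\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. By reflection, there are $\zeta_0>0$ and pairs $(s,t)$, with $s\to\infty$, for which a crossing with $\mathsf{e}+\kappa\Delta\ge\varepsilon s$ exists with probability at least $\zeta_0$.

We build a path in iid rounds of duration $Ds+t$, where $D$ is chosen below. Suppose that a round starts at $(0,0)$. During $[Ds,Ds+t]$, examine the disjoint strips $j(2Rs+1)+[0,2Rs]$, $j\ge0$, and select such a crossing in the first strip that has one. The index $j^*$ of this strip satisfies $\PP(j^*\ge j)\le(1-\zeta_0)^j$, and the crossing starts on a line $y$ with $0\le y\le(j^*+1)(2R+1)s$. Join $(0,0)$ to $(Ds,y)$ optimally.

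The points in $[0,Ds]\times\Z$ are independent of $y$. So the conditional mean of $\mathsf{e}+\kappa\Delta$ on the joining path is
$$\E W(Ds,y)-cDs+\kappa y .$$
This equals $-Ds\,\omega(y/(Ds))+o(s)$ uniformly for $y/s$ bounded, and it is always at least $-y/2-o(s)$. Choose $j_0$, independently of $s$, such that $\E[y\mathbf{1}_{j^*>j_0}]\le\varepsilon s/2$. Then choose $D$ such that $D\omega((j_0+1)(2R+1)/D)\le\varepsilon/4$. For $s$ large, the mean of $\mathsf{e}+\kappa\Delta$ over a whole round is at least $\varepsilon s/2-o(s)>0$.

Fix such a pair $(s,t)$. By the law of large numbers, the path has an asymptotic speed $v\ge0$, and its weight per unit time exceeds $c-\kappa v$ in the limit. Thus $\psi(v)>c-\kappa v$, which contradicts $\omega\ge0$.
\end{proof}

\subsection{The characteristic time of a strip}

Fix $\zeta>0$ so small that $18(4\zeta)^{\kappa/20}\le1/2$. Let $U(s,t)$ be the event that some path from time $0$ to time $t$ stays in $[-2s,2s]$ and has $\mathsf{e}\ge-s$, and let
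$$t(s):=\inf\{t:\ \PP(U(s,t))\le\zeta\}.$$
A path without jumps shows that $t(s)\ge s/c$.

Moreover, $t(s)\le s^4$ for $s$ large. To see this, let $\delta:=s^{-11/4}$ and compress $[0,s^4]$ onto $[0,t']$, where $t':=s^4/(1+\delta)$. Weights are unchanged, so a path with $\mathsf{e}\ge-s$ becomes one with $\mathsf{e}\ge-s+c(s^4-t')\ge s$. The compressed process has intensity $1+\delta$. On $[0,t']\times[-2s,2s]$, its law is within total variation distance $O(\delta s^{5/2})=o(1)$ of that of $\Pi$. Lemma~\ref{rare} then gives $\PP(U(s,s^4))\to0$.

Let $B:=\lceil24/\kappa\rceil$. By the two bounds on $t(s)$, there are infinitely many powers $s$ of $B$ with
\begin{equation}\label{doubling}
t(s)\le B^5\,t(s/B).
\end{equation}
For each of them, choose $T\in[t(s),2t(s)]$ with $\PP(U(s,T))\le\zeta$. The next lemma frees the initial and final times in Lemma~\ref{rare}.

\begin{lemma}\label{free}
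Let $F$ be the event that some path contained in $[0,2T]\times[-2s,2s]$ has $\mathsf{e}+\kappa|\Delta|\ge\kappa s/2$. Then $\PP(F)\to0$ along the values of $s$ satisfying \eqref{doubling}.
\end{lemma}

\begin{proof}
Let $s':=s/B$ and $g:=t(s')/2$. Call the multiples of $g$ in $[0,2T+g]$ \emph{grid times}. There are at most $J:=8B^5+2$ of them. For every $u\le g$, the event $U(s',u)$ has probability at least $\zeta$. On it, adding jumps at both ends gives a path from $(0,0)$ to $(u,0)$, inside $[-2s',2s']$, with $\mathsf{e}\ge-3s'$.

A path as in $F$ visits at least one point, since $\kappa\le1/2$, and it may be ended at the time of its last point. On $F$, there is thus a first time at which such a path ends, and this is a stopping time. By the strong Markov property, with conditional probability at least $\zeta$ the path can be extended to the next grid time, with the same $\Delta$ and with a loss of excess at most $3s'$. So for some fixed grid time, with probability at least $\zeta\PP(F)/J$, there is a path that starts at a nonnegative time, ends at this grid time, stays in $[-2s-2s',2s+2s']$, and has $\mathsf{e}+\kappa|\Delta|\ge\kappa s/2-3s'$.

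Now reverse time and do the same at the latest possible start of such a path. Since $6s'\le\kappa s/4$ and $4s'\le s$, we obtain
$$\zeta^2\PP(F)/J^2\le\sup_t\PP(E(s,t)),$$
where $E(s,t)$ is taken with $R=3$ and $\varepsilon=\kappa/4$. Lemma~\ref{rare} finishes the proof.
\end{proof}

\subsection{Long paths have negative excess}

Fix $s$ and $T$ as above with $\PP(F)\le\zeta$. Let $\mathcal{E}_{ij}$ be the union of $F$ translated by $(iT,js)$ and of $U(s,T)$ translated by $((i+1)T,js)$. It is an increasing event of probability at most $2\zeta$. Say that a set of points \emph{realizes} an increasing event if the event holds for the configuration made of these points alone.

Cut a path from the origin into \emph{pieces} as follows. A piece that starts in the box $[iT,(i+1)T)\times[js,(j+1)s)$ runs until $|\Delta|=s$ or until time $(i+2)T$, whichever comes first. The next piece starts in one of nine boxes.

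If the piece has $\mathsf{e}>-\kappa s/2$, then its points realize $\mathcal{E}_{ij}$. Indeed, if it ends with $|\Delta|=s$, they realize the translate of $F$. Otherwise, split it at time $(i+1)T$. Either the first part has $\mathsf{e}\ge\kappa s/2$, which realizes the translate of $F$, or the second has $\mathsf{e}\ge-s$, which realizes the translate of $U(s,T)$.

Furthermore, the excess increases only by unit jumps. A piece with $\mathsf{e}\ge r(s+1)$ can therefore be cut into $r$ consecutive parts with $\mathsf{e}\ge s$, each realizing $\mathcal{E}_{ij}$. Attach to a piece the number $r:=0$ if $\mathsf{e}\le-\kappa s/2$, and $r:=\max(1,\lfloor \mathsf{e}/(s+1)\rfloor)$ otherwise. The piece then contains $r$ successive sets of points realizing $\mathcal{E}_{ij}$, and in all cases
\begin{equation}\label{piece}
\mathsf{e}\le-\kappa s/2+5rs .
\end{equation}

The probability that a given list of $k$ events $\mathcal{E}_{ij}$, with repetitions allowed, is realized by $k$ sets of points following one another in time is at most $(2\zeta)^k$. To see this, stop at the first time at which the points seen so far realize the first event. The later points form a Poisson process on the remaining times, so they realize the second event with probability at most $2\zeta$. Continue in the same way.

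If a path made of $N$ pieces has excess at least $-\kappa sN/4$, then \eqref{piece} gives $r_1+\dots+r_N\ge\kappa N/20$. Summing over the boxes and over $(r_l)$, the probability that such a path exists is at most
$$9^N\sum_{r_1+\dots+r_N\ge\kappa N/20}(2\zeta)^{r_1+\dots+r_N}\le18^N(4\zeta)^{\kappa N/20}\le2^{-N}.$$
Almost surely, there is thus no such path once $N$ is large.

Take an optimal path from $(0,0)$ to $(kT,0)$, and prolong it without jumps until its last piece is complete. This takes time at most $2T$, and the resulting path has at least $k/2$ pieces. Hence, almost surely for large $k$,
$$W(kT,0)\le ckT+2cT-\kappa sk/8 .$$
This contradicts $W(kT,0)/(kT)\to c$. So $\kappa=0$, and since $\psi$ is even, Theorem~\ref{corner} is proved.\qed

\begin{remark}
(i) Take $p_1=1/2$ and spread the remaining mass evenly over $n$ letters. Then $\beta=0$, and Theorem~\ref{main} gives $\gamma n-\E LC_n\sim\sqrt n/(2\sqrt\pi)$. As a bound valid for all distributions at once, Alexander's estimate is therefore sharp up to its logarithmic factor.

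(ii) We do not know a closed form for $\psi$, or even for $c$. The upper end of the range in Theorem~\ref{tw} comes from the method, and we expect the Tracy--Widom law to persist, with a modified centering, for larger $p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} K. S. Alexander, \emph{The rate of convergence of the mean length of the longest common subsequence}. Ann. Appl. Probab. \textbf{4} (1994), 1074--1082.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}. Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}. J. Amer. Math. Soc. \textbf{12} (1999), 1119--1178.

\bibitem{BH} J.-C. Breton and C. Houdr\'e, \emph{On the limiting law of the length of the longest common and increasing subsequences in random words}. Stochastic Process. Appl. \textbf{127} (2017), 1676--1720.

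\bibitem{BC} B. Bukh and C. Cox, \emph{Periodic words, common subsequences and frogs}. Ann. Appl. Probab. \textbf{32} (2022), 1295--1332.

\bibitem{CS} V. Chv\'atal and D. Sankoff, \emph{Longest common subsequences of two random sequences}. J. Appl. Probab. \textbf{12} (1975), 306--315.

\bibitem{F} D. A. Freedman, \emph{On tail probabilities for martingales}. Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{HI} C. Houdr\'e and \"U. I\c{s}lak, \emph{A central limit theorem for the length of the longest common subsequences in random words}. Electron. J. Probab. \textbf{28} (2023), 1--24.

\bibitem{HMa} C. Houdr\'e and J. Ma, \emph{On the order of the central moments of the length of the longest common subsequences in random words}. In High Dimensional Probability VII, Birkh\"auser, 2016, 105--136.

\bibitem{JRS} C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, \emph{Differentiability of the shape function in the planar corner growth model}. arXiv:2611.33433 (2026).

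\bibitem{KLM} M. Kiwi, M. Loebl and J. Matou\v{s}ek, \emph{Expected length of the longest common subsequence for large alphabets}. Adv. Math. \textbf{197} (2005), 480--498.

\bibitem{LM} J. Lember and H. Matzinger, \emph{Standard deviation of the longest common subsequence}. Ann. Probab. \textbf{37} (2009), 1192--1235.

\bibitem{OAI} OpenAI, \emph{Strict convexity and differentiability of the planar exponential first-passage limit shape}. Preprint (2026), github.com/openai/math.

\bibitem{St} J. M. Steele, \emph{An Efron--Stein inequality for nonsymmetric statistics}. Ann. Statist. \textbf{14} (1986), 753--758.

\bibitem{W} M. S. Waterman, \emph{Estimating statistical significance of sequence alignments}. Philos. Trans. R. Soc. Lond. Ser. B \textbf{344} (1994), 383--390.

\end{thebibliography}

\end{document}
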